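\documentclass[12pt]{amsart}
\usepackage{a4wide,amssymb,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{example}{Example}

\DeclareMathOperator\adj{adj}
\DeclareMathOperator\im{Im}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\R{\mathbb{R}}
\newcommand\CC{\mathbb{C}}
\newcommand\TT{\mathbb{T}}

\begin{document}

\begin{abstract}
The coordinates of an abstract Halton sequence are van der Corput sequences of Pisot numeration systems, and each of them has low discrepancy.
We prove that, in dimension at least two, the discrepancy function grows at least like a power of~$N$ as soon as one base has degree three or more, whatever the other bases are.
For bases which are integers or Pisot units with irreducible $\beta$-polynomial, we determine all $\beta$-adic Halton sequences with discrepancy function $\mathcal{O}(N^\varepsilon)$.
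\end{abstract}

\title{Irregularities of the distribution of abstract Halton sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}
For a sequence $(\mathbf{x}_n)_{n\ge0}$ in $[0,1)^s$ and an axis-parallel box $I$ of volume $\lambda(I)$, put
\[
D(N,I) = \#\{0\le n<N:\, \mathbf{x}_n\in I\} - N\lambda(I), \qquad \Delta(N) = \max_{n\le N}\, \sup_I |D(n,I)|.
\]
One speaks of a \emph{low discrepancy sequence} when $\Delta(N)=\mathcal{O}((\log N)^s)$; see \cite{DT97} for background.
Halton \cite{Hal60} obtained such sequences by taking as coordinates van der Corput sequences in pairwise coprime integer bases.

In dimension one, the base need not be an integer.
The $\beta$-adic van der Corput sequence has low discrepancy for every Pisot number $\beta$ with irreducible $\beta$-polynomial \cite{BG96,Nin98}, and Steiner \cite{Ste09} proved the same for the abstract van der Corput sequences of totally ordered Pisot automata.
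The natural question is whether Halton's theorem extends to these bases.
Hofer, Iac\`o and Tichy \cite{HIT15} showed that certain $\beta$-adic Halton sequences are uniformly distributed.
Drmota \cite{Drm15} proved $\Delta(N)=\mathcal{O}(N^\varepsilon)$ when one base is the golden ratio and the others are pairwise coprime integers.
For $m$-bonacci bases satisfying a linear independence condition, Thuswaldner \cite{Thu17} obtained $\Delta(N)=\mathcal{O}(N^{1-\delta})$ with some $\delta>0$.
To our knowledge, it has remained open whether any Halton sequence with a base of degree three or more has low discrepancy.

We show that none has.
By Theorem~\ref{t2} in Section~\ref{disc}, our main result, a single base of degree at least three forces
\[
\Delta(N) \ge N^\kappa \quad \mbox{for some $\kappa>0$ and all large $N$}
\]
in every dimension $s\ge2$.
This holds for all abstract Halton sequences, which are defined in Section~\ref{defs}, and also when the other coordinate is an arbitrary Kronecker sequence.
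Together with an extension of Drmota's bound in Section~\ref{beta}, it gives Theorem~\ref{t3}: among integers and Pisot units with irreducible $\beta$-polynomial, the bound $\mathcal{O}(N^\varepsilon)$ holds exactly for coprime integers combined with quadratic units from distinct fields.

The large deviations come from exponential sums over cylinder sets.
These sums are entries of a matrix cocycle, and Theorem~\ref{t1} in Section~\ref{lyap} states that its Lyapunov exponent is positive in degree at least three.
This only concerns almost every frequency.
In Section~\ref{disc}, we show that a small discrepancy would itself force the frequencies of the other coordinate to behave like typical ones.

\section{Definitions and first results} \label{defs}

We write $e(t)=e^{2\pi it}$, and $\|t\|_\TT$ for the distance from $t$ to~$\Z$.
Unless stated otherwise, the constants $C$ and those implied by $\ll$ and $\mathcal{O}$ depend only on the automata involved and on exponents such as $\varepsilon$ and~$p$.

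We first recall the construction of \cite{Ste09}.
Let $A$ be a finite totally ordered alphabet with least letter~$a_0$, let $Q=\{0,1,\ldots,d\}$, and let $\tau:Q\times A\to Q$ be a transition function, extended to words as usual.

\begin{definition}[Ordered Pisot automaton]
We call $\tau$ an \emph{ordered Pisot automaton} of \emph{degree}~$d$ and \emph{base}~$\beta$ if $\tau(q,a)$ is non-decreasing in~$q$, $\tau(0,a)=0$ for all $a\in A$, $\tau(q,a_0)>0$ for all $q>0$, and the characteristic polynomial of $M_L=(\#\{a:\,\tau(q,a)=r\})_{1\le q,r\le d}$ is the minimal polynomial of a Pisot number~$\beta$.
Integers $\beta\ge2$ count as Pisot numbers.
\end{definition}

The matrix $M_L$ is then primitive.
Let $(\eta_q)_{1\le q\le d}$ be its positive right eigenvector with $\eta_d=1$, and $L=\{v\in A^*:\,\tau(d,v)>0\}$.
We attach to every $v\in L$ a half-open interval $I_v$ of length $\eta_{\tau(d,v)}\beta^{-|v|}$, called a \emph{cylinder}: the empty word gets $[0,1)$, and $I_v$ is cut into the intervals $I_{va}$, $va\in L$, from left to right in the order of~$A$.

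Consider the sequences $w_1w_2\cdots$ which end with $a_0a_0\cdots$ and have all their prefixes in~$L$.
Order them by comparing the letters at the last position where they differ, and number them $0,1,2,\ldots$
The letters of sequence number~$n$ are the \emph{digits} of~$n$.

\begin{definition}[Abstract Halton sequence]
The \emph{abstract van der Corput sequence} of an ordered Pisot automaton is $(x_n)_{n\ge0}$, where $x_n$ is the left endpoint of $I_{w_1\cdots w_k}$ for all large~$k$, and $w_1,w_2,\ldots$ are the digits of~$n$.
An \emph{abstract Halton sequence} is a sequence in $[0,1)^s$ all of whose coordinates are of this kind.
\end{definition}

By \cite[Lemmas~3 and~4]{Ste09}, this agrees with the definition given there.
Clearly, $x_n\in I_v$ if and only if the digit sequence of $n$ starts with~$v$.

Put $\widetilde\tau(r,a)=\#\{q\in Q:\,\tau(q,a)+r>d\}$, and denote the mirror image of a word $v$ by~$\widetilde v$.
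Then $\widetilde\tau(d,a_0)=d$, and the monotonicity of $\tau$ gives, by induction on~$|v|$,
\begin{equation} \label{dual}
\tau(q,v)+r>d \quad\Longleftrightarrow\quad q+\widetilde\tau(r,\widetilde v)>d,
\end{equation}
cf.\ \cite[Lemma~2]{Ste09}.
Let $\sigma$ be the substitution on $\{1,\ldots,d\}$ for which $\sigma(r)$ lists the nonzero states $\widetilde\tau(r,a)$ in the order of~$A$, and let $u_0u_1\cdots$ be its fixed point starting with~$d$.
Let $M$ be the matrix whose entry $(r,r')$ counts the letters $r'$ in~$\sigma(r)$.
By~(\ref{dual}), we have $M_LJ=JM^t$, where $J_{q,r}$ is $1$ if $q+r>d$ and $0$ otherwise.
Thus $M$ has the same characteristic polynomial as~$M_L$, and it is primitive.
We write $\mathbf{l}(w)\in\Z^d$ for the vector counting the letters of a word~$w$, and set
\[
\mathbf{p}_i=\mathbf{l}(u_0\cdots u_{i-1}), \qquad \ell_k=M^k\mathbf{1}=\big(|\sigma^k(r)|\big)_{1\le r\le d}, \qquad \mathbf{1}=(1,\ldots,1)^t.
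\]

The integers with given digits $w_{k+1},w_{k+2},\ldots$ form an interval, which we call a \emph{block of level}~$k$ and \emph{type} $\widetilde\tau(d,\cdots w_{k+2}w_{k+1})$.
A block of level $k+1$ and type $r$ splits into blocks of level $k$ whose types spell~$\sigma(r)$.
Hence block number $i$ of level $k$ has type~$u_i$, length $\ell_k(u_i)$ and first element $\langle\mathbf{p}_i,\ell_k\rangle$.
Let $B_k(r)$ be the set of first elements of the blocks of level $k$ and type~$r$.
By~(\ref{dual}), we have, for $v\in L$ with $|v|=k$,
\begin{equation} \label{cyl}
\{n\ge0:\, x_n\in I_v\} = \bigcup_{r>d-\tau(d,v)} \big(B_k(r)+o_{v,r}\big)
\end{equation}
with certain integers $0\le o_{v,r}<\ell_k(r)$.
If $\tau(d,v)=1$, this is a translate of~$B_k(d)$.

\begin{lemma} \label{sync}
There exists a word $v_*$ with the following property.
If $0\le m<\ell_k(d)$ and $v$ consists of the first $k$ digits of~$m$, then $vv_*\in L$, and $x_n\in I_{vv_*}$ implies $n\in B_k(d)+m$.
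\end{lemma}

\begin{proof}
Choose $v_2$ with $\tau(d,v_2)=1$.
By~(\ref{dual}), $\widetilde\tau(r,\widetilde v_2)>0$ holds exactly for $r=d$.
Choose $v_1$ with $\widetilde\tau(d,\widetilde v_2\widetilde v_1)=d$, and put $v_*=v_1v_2$.
Then $\widetilde\tau(r,\widetilde v_*)$ equals $d$ for $r=d$ and $0$ otherwise.
This gives $vv_*\in L$, and shows that every $n$ with $x_n\in I_{vv_*}$ lies in a block of level $k$ and type~$d$.
Its position in this block is $o_{v,d}=m$.
\end{proof}

Let $\pi$ be the projection onto the contracting subspace of $M^t$ along the expanding eigenline.
Choose a norm on this subspace and $0<\rho<1$ with $|\pi M^th|\le\rho|\pi h|$, and put
\[
\Lambda_k(R)=\{\langle h,\ell_k\rangle:\, h\in\Z^d,\ |\pi h|\le R\}.
\]

\begin{lemma} \label{meyer}
We have $m\Lambda_k(R)\subseteq\Lambda_{k-i}(m\rho^iR)$ for integers $m\ge1$, $0\le i\le k$, and $B_k(d)-B_k(d)\subseteq\Lambda_k(C)$.
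The non-negative elements of $\Lambda_k(1)$ lie in $B_k(d)+F_k$, where $F_k$ consists of at most $C$ integers of size $\mathcal{O}(\beta^k)$.
\end{lemma}

\begin{proof}
The first inclusion follows from $\langle h,\ell_k\rangle=\langle(M^t)^ih,\ell_{k-i}\rangle$.
Every prefix of $u_0u_1\cdots$ has the form $\sigma^n(p_n)\cdots\sigma(p_1)p_0$ with words $p_j$ of bounded length.
Thus $\pi\mathbf{p}_i$ is bounded, which gives the second inclusion.
If $|\pi h|\le1$ and $\langle h,\ell_k\rangle\ge0$, then $h$ is at bounded distance from the positive half of the expanding eigenline.
Since $d$ occurs with bounded gaps in $u_0u_1\cdots$, the vector $h-\mathbf{p}_i$ is bounded for some $i$ with $u_i=d$.
\end{proof}

\section{$\beta$-adic Halton sequences} \label{beta}

For a Pisot number~$\beta$, the minimal automaton of the language of $\beta$-expansions is totally ordered, and the characteristic polynomial of $M_L$ is the \emph{$\beta$-polynomial}.
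If it is irreducible, we have an ordered Pisot automaton, and $(x_n)_{n\ge0}$ is Ninomiya's $\beta$-adic van der Corput sequence, see \cite[Section~3]{Ste09}.
An abstract Halton sequence with such coordinates is called a \emph{$\beta$-adic Halton sequence}.

\begin{example} \label{exa1}
Let $\beta$ be the $m$-bonacci number, $\beta^m=\beta^{m-1}+\cdots+\beta+1$.
Then $d=m$, $A=\{0,1\}$, $\tau(q,0)=m$ and $\tau(q,1)=q-1$ for $q>0$.
We have $\widetilde\tau=\tau$, the digits of $n$ are those of its greedy $m$-bonacci expansion, and $x_n=\sum_jw_j\beta^{-j}$.
These are the coordinates considered in \cite{Thu17}.
For $m=3$, $\sigma$ is the Tribonacci substitution $3\mapsto32$, $2\mapsto31$, $1\mapsto3$.
\end{example}

If $\beta$ is an integer, then $d=1$ and $B_k(1)$ consists of the multiples of~$\beta^k$.
If $\beta$ is a quadratic Pisot unit, then the infinite expansion of $1$ and the substitution are given by
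\[
\begin{array}{l l l}
\beta^2=a\beta+1,\ a\ge1: & a\,0\,a\,0\cdots, & \sigma(2)=21^a,\ \sigma(1)=21^{a-1},\\
\beta^2=a\beta-1,\ a\ge3: & (a-1)(a-2)(a-2)\cdots, & \sigma(2)=2^{a-1}1,\ \sigma(1)=2^{a-2}1.
\end{array}
\]
These substitutions are products of elementary Sturmian morphisms, so $u_0u_1\cdots$ is a Sturmian word, see \cite[Chapter~2]{Lot02}.
Let $\alpha\in\Q(\beta)\setminus\Q$ be the frequency of the letter~$1$, and $\psi(h)=\alpha(h_1+h_2)-h_1$.
Then some half-open interval of length one splits into intervals $J_1,J_2$ such that
\[
\{\mathbf{p}_i:\,u_i=r\}=\{h\in\Z^2:\, h_1+h_2\ge0,\ \psi(h)\in J_r\}.
\]
The points $h\in\Z^2$ with $\psi(h)\in J_1\cup J_2$ form a monotone staircase through~$0$, so $h_1+h_2$ and $\langle h,\ell_k\rangle$ have the same sign for them.
Since $M^t$ permutes $\Z^2$ and multiplies $\psi$ by the conjugate $\bar\beta$ of~$\beta$, we obtain
\begin{equation} \label{sturm}
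B_k(r)=\{n\ge0:\, n\alpha\in\bar\beta^kJ_r+\Z\}.
\end{equation}
This allows us to apply the method of Drmota \cite{Drm15}.

\begin{proposition} \label{p1}
Consider a $\beta$-adic Halton sequence whose bases are integers or quadratic Pisot units.
If the integer bases are pairwise coprime and the quadratic bases generate pairwise distinct fields, then $\Delta(N)=\mathcal{O}(N^\varepsilon)$ for every $\varepsilon>0$.
Otherwise, the sequence is not uniformly distributed.
\end{proposition}

\begin{proof}
Suppose that two bases violate the condition, and mark the objects of the second one by a prime.
Then $B_k(d)$ and $B'_k(d')+1$ are disjoint for large~$k$.
This is clear for integers with a common factor.
In the quadratic case, we have $a\alpha+a'\alpha'\in\Z$ with nonzero integers $a,a'$, and common elements for arbitrarily large $k$ would give $\|a'\alpha'\|_\TT=0$ by~(\ref{sturm}).
By Lemma~\ref{sync}, some box of positive volume contains no point of the sequence.

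Now assume that the condition holds, and let $\alpha_1,\ldots,\alpha_b$ belong to the quadratic bases.
Then $1,\alpha_1,\ldots,\alpha_b$ are linearly independent over~$\Q$.
Every box lies between two disjoint unions of $\mathcal{O}((\log N)^s)$ products of cylinders whose total volumes differ by $\mathcal{O}(1/N)$, so it suffices to treat one such product.
By (\ref{cyl}) and~(\ref{sturm}), the indices of its points form a disjoint union of at most $2^s$ sets
\[
\{n\ge0:\, n\equiv c \bmod q,\ n\alpha_i\in K_i+\Z \mbox{ for } 1\le i\le b\},
\]
where the $K_i$ are intervals and $q$ is a product of powers of the integer bases.
The numbers $q^{-1}\prod_i\lambda(K_i)$ add up to the volume of the product, because each coordinate is uniformly distributed.
The error in counting the $n<N$ in such a set is $\mathcal{O}(1)$ if $q>N$.
If $q\le N$, the Erd\H{o}s--Tur\'an--Koksma inequality \cite[Theorem~1.21]{DT97} bounds it by a constant times
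\begin{equation} \label{etk}
1+\sum_{0<|h|_\infty\le N}\frac{1}{r(h)\,\|q\sum_ih_i\alpha_i\|_\TT}, \qquad r(h)=\prod_{i=1}^b\max(1,|h_i|).
\end{equation}

Let $\mathcal{P}$ consist of $\infty$ and the primes dividing the integer bases, and put $[X]=\prod_{p\in\mathcal{P}}|X|_p$.
For real algebraic numbers $\gamma_0,\ldots,\gamma_b$ which are linearly independent over~$\Q$, and nonzero integers~$X_i$, we have
\begin{equation} \label{subspace}
|\gamma_0X_0+\cdots+\gamma_bX_b|\,[X_0]\cdots[X_b]\gg\max_i|X_i|^{1-\varepsilon},
\end{equation}
with a constant depending on the~$\gamma_i$.
Indeed, apply the $p$-adic subspace theorem \cite{Sch77} to the coordinate forms at all places of~$\mathcal{P}$, the largest coordinate being replaced by $\sum_i\gamma_iX_i$ at~$\infty$.
It states that the points violating (\ref{subspace}) with constant $1$ lie in finitely many proper rational subspaces.
On each of them, we eliminate one variable and use induction on~$b$ together with $[X_i]\ge1$.
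The case $b=0$ is trivial.

Take $\gamma_0=1$, $\gamma_i=\alpha_i$, $X_i=qh_i$, and omit the variables which vanish.
Since $[X_0]\le|X_0|$ and $[qh_i]\le|h_i|$, we get $r(h)\|q\sum_ih_i\alpha_i\|_\TT\gg N^{-2\varepsilon}$ for $0<|h|_\infty\le2N$.
Split the sum in (\ref{etk}) according to the dyadic sizes of the numbers $\max(1,|h_i|)$.
In a part with $r(h)\asymp R$, the points $q\sum_ih_i\alpha_i$ have distance $\gg N^{-2\varepsilon}/R$ modulo~$1$ from each other and from~$0$.
This part contributes $\mathcal{O}(N^{2\varepsilon}\log N)$, and the proposition follows.
\end{proof}

\section{Lyapunov exponent} \label{lyap}

For $\xi\in\CC^d$, define the $d\times d$ matrices
\[
S(\xi)=\bigg(\sum_{\sigma(r)=w\,r'w'}e(\langle\mathbf{l}(w),\xi\rangle)\bigg)_{r,r'}, \qquad S_n(\xi)=S(M^{n-1}\xi)\cdots S(M\xi)S(\xi),
\]
where the sum runs over the occurrences of $r'$ in~$\sigma(r)$.
Then $S(0)=M$, and $S_n$ is given by the same sum as $S$, with $\sigma^n$ in place of~$\sigma$.
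This is the spectral cocycle of Bufetov and Solomyak \cite{BS20}, which is closely related to the Fourier matrices in \cite{BGM19}.
Apply $e$ to vectors coordinatewise, and put $\theta(\xi)=e(\xi)-\mathbf{1}$.
A telescoping sum gives
\begin{equation} \label{theta}
S(\xi)\theta(\xi)=\theta(M\xi),
\end{equation}
as observed in \cite{RS25,Sol25}.

The matrix $M$ acts ergodically on $\TT^d=\R^d/\Z^d$, and $\det S(\xi)$ is a nonzero polynomial in $e(\xi)$ with integer coefficients.
Hence the Lyapunov exponents of $S$ with respect to Haar measure exist, and their sum is the logarithmic Mahler measure $\int\log|\det S|\ge0$.
Denote the largest one by~$\chi$.
We want to show that $\chi>0$ if $d\ge3$.
For the twisted cocycle over the Zorich renormalization of interval exchanges of higher genus, positivity was proved by Rajabzadeh and Safaee \cite{RS23}; here we have a single substitution.

\emph{Until Theorem~\ref{t1} is proved, assume that $d\ge3$ and $\chi=0$.}
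Then all exponents vanish, and so does the Mahler measure.
By \cite{Boy81}, $\det S$ is, up to sign, a monomial times a product of cyclotomic polynomials in monomials.
Thus $\log|\det S(\xi)|$ is a finite sum of functions $\log|1-e(\langle h,\xi\rangle+a)|$ with $h\in\Z^d\setminus\{0\}$, $a\in\Q$.

Let $\Omega$ be the compact group of sequences $\xi=(\xi_n)_{n\in\Z}$ in $\TT^d$ with $\xi_{n+1}=M\xi_n$.
Its Haar measure is preserved by the shift, which we also denote by~$M$, and by the translations $\xi+y=(\xi_n+M^ny)_{n\in\Z}$, $y\in\R^d$.
Functions on $\TT^d$ are regarded as functions of~$\xi_0$, and we put $S_{-n}(\xi)=S_n(\xi_{-n})^{-1}$.
Let $E^u$ be the expanding line and $E^s$ the contracting hyperplane of~$M$.
Choose $\rho<1$ bounding the spectral radii of $M$ on $E^s$ and of $M^{-1}$ on~$E^u$, fix $\varepsilon>0$ with $e^{2\varepsilon}\rho<1$, and set
\[
c(\xi)=1+\sup_{n\in\Z}\Big(\log\max\big(\|S_n(\xi)\|,\|S_n(\xi)^{-1}\|\big)-\varepsilon|n|\Big).
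\]

\begin{lemma} \label{tempered}
The function $c$ lies in $L^p(\Omega)$ for every $p<\infty$.
\end{lemma}

\begin{proof}
Let $p$ be even and $h\in\Z^d\setminus\{0\}$.
For $P\in\Z[x]$, the relation $P(M^t)h=0$ means $P(\beta)=0$.
If $j$ runs through a residue class modulo~$q$ with $\beta^q>p+1$, then the vectors $(M^t)^jh$ therefore satisfy no non-trivial integer relation with coefficients bounded by~$p$.
Expanding the $p$-th power, we find $\|\sum_{j<n}e(\langle h,\xi_j\rangle)\|_p\ll\sqrt n$, uniformly in~$h$.
The Fourier coefficients of $\log|1-e(t)|$ are $\mathcal{O}(1/|m|)$, its mean is~$0$, and the terms with $|m|>n^p$ have $L^p$ norm $\mathcal{O}(1/n)$ by the Hausdorff--Young inequality.
Hence $\log|\det S_n|$ has $L^p$ norm $\mathcal{O}(n^{2/3})$.

Since $\chi=0$, there are $l\ge1$ and a trigonometric polynomial $\varphi\ge\frac1l\log^+\|S_l\|$ with $\int\varphi<\varepsilon/(2d)$.
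Subadditivity gives $\log\|S_n(\xi)\|\le\sum_{j<n}\varphi(\xi_j)+\mathcal{O}(1)$.
With $\|S_n^{-1}\|\le\|S_n\|^{d-1}/|\det S_n|$, we obtain $\log\|S_n^{\pm1}\|\le\varepsilon n/2+Z_n$, where $\|Z_n\|_p\ll n^{2/3}$ for every~$p$.
Using a sufficiently high moment of~$Z_n$, we see that $\sum_n\|(Z_n-\varepsilon n/2)^+\|_p$ converges.
The terms with $n<0$ have the same distributions as those with $n>0$.
\end{proof}

Let $\Omega_0$ be the shift-invariant set on which all $S(\xi_n)$ are invertible and $c$ is finite.
Call $\xi,\xi'\in\Omega_0$ \emph{stably related} if $\xi_0'=\xi_0+y$ with $y\in E^s$, and \emph{unstably related} if $\xi'=\xi+y$ with $y\in E^u$.
Following Viana \cite{Via08}, we use the vanishing of the exponents to define the holonomy
\[
H(\xi,\xi')=\lim S_n(\xi')^{-1}S_n(\xi),
\]
with $n\to\infty$ in the first case and $n\to-\infty$ in the second one.
The next lemma shows that it exists and extends to complex~$y$.

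\begin{lemma} \label{holonomy}
For $\xi\in\Omega_0$, the limits
\[
G^s_\xi(y)=\lim_{n\to\infty}S_n(\xi_0)^{-1}S_n(\xi_0+y), \qquad G^u_\xi(y)=\lim_{n\to\infty}S_n(\xi_{-n}+M^{-n}y)S_n(\xi_{-n})^{-1}
\]
are entire functions on $E^s\otimes\CC$ and $E^u\otimes\CC$, respectively.
Both satisfy
\[
\log\|G_\xi(y)\|\le C\big(c(\xi)+\log^+|y|+|\im y|\big).
\]
\end{lemma}

\begin{proof}
The terms of the first sequence satisfy $G_{n+1}=(\mathrm{Id}+E_n)G_n$ with
\[
E_n=S_{n+1}(\xi_0)^{-1}\big(S(\xi_n+M^ny)-S(\xi_n)\big)S_n(\xi_0).
\]
If $\rho^n|y|\le1$, then $\|E_n\|\ll e^{2c(\xi)}(e^{2\varepsilon}\rho)^n|y|$.
So the convergence is locally uniform, and $\sum_{n\ge n_0}\|E_n\|\le1$ for some $n_0\ll c(\xi)+\log^+|y|$.
Moreover, $\log\|G_{n_0}\|\le c(\xi)+\varepsilon n_0+C\sum_{j<n_0}(1+\rho^j|\im y|)$.
For the second sequence, we have $G_{n+1}=G_n(\mathrm{Id}+E_n)$ with the same estimates.
\end{proof}

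For related points, $G_{\xi'}(-y)$ is the inverse of $G_\xi(y)$, and $H(\xi,\xi')$ equals $G^s_\xi(y)^{-1}$ or $G^u_\xi(y)$.
Holonomies of the same kind satisfy
\begin{equation} \label{equiv}
H(\xi',\xi'')H(\xi,\xi')=H(\xi,\xi''), \qquad S(\xi')H(\xi,\xi')=H(M\xi,M\xi')S(\xi).
\end{equation}

Let $\varrho$ be a representation of $\mathrm{GL}_d(\CC)$ on a finite-dimensional complex space~$V$, such that $\varrho(g)$ is a polynomial in the entries of $g$ and~$\bar g$, and scalars act as scalars.
An \emph{invariant line field} is a measurable map $w:\Omega\to\mathbb{P}(V)$ with $w(M\xi)=\varrho(S(\xi))w(\xi)$ almost everywhere.

We use the following theorem of Ledrappier \cite[Theorem~1]{Led86}, see also \cite{AV10}.
Let $f$ be an automorphism of a Lebesgue probability space, and let $\mathcal{B}$ be a $\sigma$-algebra with $f^{-1}\mathcal{B}\subseteq\mathcal{B}$ whose images $f^n\mathcal{B}$ generate all measurable sets.
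Consider a $\mathcal{B}$-measurable cocycle of invertible real matrices which is log-integrable together with its inverse.
If all its exponents are equal, then every invariant measurable family of probability measures on projective space is $\mathcal{B}$-measurable modulo null sets.
This applies to complex lines, by taking the uniform measure on the circle of real lines which they contain.

\begin{lemma} \label{invariance}
Let $w$ be an invariant line field.
After removing a null set from~$\Omega_0$, we have $w(\xi')=\varrho(H(\xi,\xi'))w(\xi)$ for all related $\xi,\xi'\in\Omega_0$.
In particular, $w(\xi)$ depends only on~$\xi_0$.
\end{lemma}

\begin{proof}
Partition $\TT^d$ into small cubes, and let $\mathcal{B}$ be generated by the cubes containing $\xi_0,\xi_1,\ldots$
Since $M$ is hyperbolic, the images of $\mathcal{B}$ generate, and any two points of $\Omega_0$ in the same atom of $\mathcal{B}$ are stably related with $|y|\le1$.
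By measurable selection, choose in almost every atom a point at which $c$ does not exceed its conditional mean on this atom.
Write $\xi^*$ for the point chosen in the atom of~$\xi$.
Then $\log\|H(\xi,\xi^*)^{\pm1}\|$ is integrable by Lemmas~\ref{tempered} and~\ref{holonomy}.
By~(\ref{equiv}), the conjugate cocycle
\[
H\big(M\xi,(M\xi)^*\big)\,S(\xi)\,H(\xi,\xi^*)^{-1}=H\big(M(\xi^*),(M\xi)^*\big)\,S(\xi^*)
\]
is $\mathcal{B}$-measurable.
Its exponents vanish, and so do those of its image under~$\varrho$.
By Ledrappier's theorem, $\varrho(H(\xi,\xi^*))w(\xi)$ is $\mathcal{B}$-measurable.
This proves the assertion for points in the same atom, within a shift-invariant set of full measure.

By the Borel--Cantelli lemma, we may assume that $\xi_n$ has distance at least $n^{-2}$ from the boundaries of the cubes when $|n|$ is large.
If $\xi'$ is stably related to~$\xi$, then $M^n\xi$ and $M^n\xi'$ lie in the same atom for large~$n$, and we conclude by~(\ref{equiv}).
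For unstably related points, the same argument applies to the inverse cocycle and the cubes containing $\xi_0,\xi_{-1},\ldots$
\end{proof}

Thus $w$ is analytic along almost all lines parallel to $E^s$ or~$E^u$.
We deduce that it is algebraic.
The proof is modelled on Siegel's bound for the transcendence degree of a field of meromorphic functions \cite{Sie55}, with interpolation on a grid in place of Taylor expansion.

\begin{lemma} \label{algebraic}
Let $w$ be an invariant line field, represented by unit vectors, and let $w_1,w_2$ be two of its coordinates in some basis of~$V$.
Then there exists a nonzero polynomial $P(z_1,\ldots,z_d,X_1,X_2)$, homogeneous in $X_1,X_2$, with $P(e(\xi),w_1(\xi),w_2(\xi))=0$ almost everywhere.
\end{lemma}

\begin{proof}
Consider polynomials $P$ of degree at most $l$ in each~$z_i$ which are homogeneous of degree $k$ in $X_1,X_2$.
The function $\phi=\log|P(e(\xi),w_1,w_2)|$ on $\TT^d$ is bounded from above.
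The constants below may depend on $\varrho$ and~$w$, but not on $P,k,l$.

Choose a basis $y_1\in E^u$, $y_2,\ldots,y_d\in E^s$ of~$\R^d$.
For $\xi\in\Omega_0$ and $1\le i\le d$, let $g(t)$ be $G^u_\xi(ty_1)$ if $i=1$ and the adjugate matrix of $G^s_\xi(ty_i)$ otherwise.
Put $W(t)=\varrho(g(t))w(\xi)$, where $\overline{g(\bar t)}$ is substituted for~$\bar g$.
By Lemma~\ref{holonomy}, $W$ is entire, with $W(0)=w(\xi)$ and
\[
\log|W(t)|\le C\big(c(\xi)+\log^+|t|+|\im t|\big).
\]
If $t$ is real and $\xi+ty_i\in\Omega_0$, then $W(t)$ is a multiple of $w(\xi+ty_i)$ by Lemma~\ref{invariance}.
For such~$t$, the entire function $f(t)=P(e(\xi_0+ty_i),W_1(t),W_2(t))$ satisfies
\begin{equation} \label{fphi}
\log|f(t)|=\phi(\xi+ty_i)+k\log|W(t)|,
\end{equation}
and $\big|\log|W(t)|\big|\le C(c(\xi)+c(\xi+ty_i))$ if $|t|\le1$.

\smallskip
We first bound $\phi$ by its mean.
Apply the Poisson inequality for $\log|f|$ in the strip $|\im t|\le2$, and bound the values on its two boundary lines by the Poisson inequality in the upper and lower half-plane, where $f$ has exponential type $\mathcal{O}(k+l)$.
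With~(\ref{fphi}), this gives, for almost all $\xi$ and all complex $|t|\le1$,
\begin{equation} \label{poisson}
\log|f(t)|\le Cl+Ck\,c(\xi)+\int_\R\phi(\xi+sy_i)K_t(s)\,ds,
\end{equation}
where $K_t$ is a probability density with $K_t(s)\asymp(1+s^2)^{-1}$.
For $t=0$, the left hand side is $\phi(\xi)$, and we may replace $c$ by its conditional expectation given~$\xi_0$.
Using this inequality successively for $i=1,\ldots,d$, we get
\[
\phi\le Cl+kb+K*\phi \quad\mbox{almost everywhere on } \TT^d.
\]
Here $b\ge1$ is a fixed function lying in all~$L^p$, and $K$ is the density of the image of the measure $\prod_iK_0(s_i)\,ds_i$ under $s\mapsto\sum_is_iy_i \bmod \Z^d$.
Since $K_0$ changes by a bounded factor over bounded distances, we have $\gamma\le K\le1/\gamma$ for some $\gamma>0$.

If $\int\phi=-\infty$ for some $P\ne0$, then $\phi=-\infty$ almost everywhere, and the lemma is proved.
Assume that this never happens.
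Convolving the last inequality with~$K$, we find
\[
\sup K*\phi\le C(k+l)+(1-\gamma)\sup K*\phi+\gamma\int\phi,
\]
thus $K*\phi\le\int\phi+C(k+l)$.
We insert the resulting bound for $\phi$ into~(\ref{poisson}) and obtain
\begin{equation} \label{mean}
\log|f(t)|\le\int\phi+Cl+k\,b'(\xi) \qquad(|t|\le1,\ 1\le i\le d),
\end{equation}
with a fixed function $b'\ge c$ lying in all $L^p(\Omega)$.
The exceptional null set of $\xi$ can be chosen independently of~$P$, since it suffices to consider a countable dense set of polynomials: $|f(t)|$ is continuous in~$P$, and $\int\phi$ is upper semicontinuous by Fatou's lemma.
We put $b'=\infty$ on this null set and outside~$\Omega_0$.

\smallskip
Now we construct a polynomial for which $\phi$ is often much smaller than its mean.
Let $R$ be a large integer, $k=R^d$, $m=Rl$, $\delta=4^{-d-1}$ and $\Gamma=\{j\delta/m:\,0\le j<m\}$.
Since $b'$ has moments of all orders, there exists for large $l$ a point $\xi$ such that, for at least half of all $t\in[0,\delta]^d$, we have $b'\le\sqrt m$ at all points
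\[
\xi+s_1y_1+\cdots+s_dy_d, \qquad s_i\in\Gamma\cup\{t_i\}.
\]
As $(k+1)(l+1)^d>m^d$, there exists $P\ne0$ with $\phi=-\infty$ at the points with $s\in\Gamma^d$.
Normalize it by $\int\phi=0$.
Lagrange interpolation at the nodes~$\Gamma$, with Cauchy's formula for the remainder, gives
\[
|f(t_i)|\le4^m\max_\Gamma|f|+2(2\delta)^m\max_{|z|\le1}|f(z)|.
\]
Let $a_i$ be the maximum of $e^\phi$ over the points with $s_j=t_j$ for $j\le i$ and $s_j\in\Gamma$ for $j>i$.
Then $a_0=0$.
Applying (\ref{fphi}) and (\ref{mean}) on the lines of direction $y_i$ which start at the points with $s_i=0$, we get
\[
a_i\le e^{\mathcal{O}(k\sqrt m)}\big(4^ma_{i-1}+(2\delta)^me^{Cl}\big).
\]
Hence $\phi\le-m+Cl+\mathcal{O}(k\sqrt m)$ on a subset of $\TT^d$ of measure~$\gg1$.
On the other hand, (\ref{mean}) with $t=0$ gives $\int\phi^-=\int\phi^+\le Cl+\mathcal{O}(k)$.
Letting $l\to\infty$, we obtain $R\ll1$, which is false for large~$R$.
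\end{proof}

We extend $\varrho(S_n(\xi))$ holomorphically from $\R^d$ to~$\CC^d$, using $\overline{S_n(\xi)}=S_n(-\xi)$ for real~$\xi$.

\begin{lemma} \label{section}
Let $\mathcal{W}(\xi)$ be an invariant measurable family of non-empty finite subsets of $\mathbb{P}(V)$.
Then $\mathcal{W}$ depends only on~$\xi_0$, and there exist $p,q\ge1$ and a map $W:\CC^d\to V$ whose coordinates are Laurent polynomials in $e(\xi/q)$, with the following properties.
The vector $W(\xi)$ spans an element of $\mathcal{W}(\xi)$ for a set of $\xi\in\R^d$ of positive measure, and
\begin{equation} \label{functional}
\varrho(S_p(\xi))W(\xi)=\mu(\xi)W(M^p\xi),
\end{equation}
where $\mu$ is meromorphic on $\CC^d$, and holomorphic and nonzero near~$0$.
\end{lemma}

\begin{proof}
By ergodicity, $\#\mathcal{W}(\xi)$ is constant.
The product of its elements is an invariant line field in a symmetric power of~$V$, and it determines $\mathcal{W}(\xi)$.
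Apply Lemmas~\ref{invariance} and~\ref{algebraic} to it, in a basis for which its first coordinate is almost never zero.
Let $G=(\CC^*)^d$, identified with $\CC^d/\Z^d$ by~$e$, and equip $G\times\mathbb{P}(V)$ with the measure given by Haar measure on $\TT^d$ and counting measure on $\mathcal{W}(\xi)$.
We find that the smallest algebraic subset $Z$ of full measure has finite generic fibres over~$G$.
Each of its irreducible components has positive measure, and therefore dominates~$G$.

The rational map $\Phi(\xi,w)=(M\xi,\varrho(S(\xi))w)$ preserves the measure and is bijective on generic fibres of $G\times\mathbb{P}(V)$.
Thus it maps components of $Z$ dominantly to components, and some power $\Phi^p$ maps some component $Z_1$ to itself.
It identifies $Z_1$ birationally with its pullback under the unramified map $M^p:G\to G$.
So the branch divisor of the normalization of $G$ in $Z_1$ equals its preimage under~$M^p$.
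If the Laurent polynomial $F$ is a reduced equation of this divisor, then $F\circ M^p$ is a monomial multiple of~$F$, and $(M^t)^p$ permutes the differences of the exponents of~$F$.
Since no eigenvalue of $M$ is a root of unity, $F$ is a monomial, and the divisor is empty.

By purity of the branch locus, the normalization is an unramified covering of~$G$.
As $\pi_1(G)=\Z^d$, the pullback of $Z_1$ to $\CC^d$ consists of the graphs of finitely many maps which are rational in $e(\xi/q)$ for some~$q$.
They are permuted by~$\Phi^p$, and we replace $p$ by a multiple which fixes all of them.
One of them takes values in $\mathcal{W}(\xi)$ on a set of positive measure.
Represent it by a vector $W$ of Laurent polynomials without common factor.
Then (\ref{functional}) holds with a meromorphic~$\mu$.
Near~$0$, the matrix $\varrho(S_p)$ is invertible, and the zero sets of $W$ and $W\circ M^p$ have codimension at least two.
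Hence $\mu$ and $1/\mu$ are holomorphic there.
\end{proof}

Let $\beta_1=\beta,\beta_2,\ldots,\beta_d$ be the eigenvalues of~$M$, with eigenvectors $\mathbf{e}_1,\ldots,\mathbf{e}_d$.
By irreducibility, the coordinates of each $\mathbf{e}_j$ are linearly independent over~$\Q$.
We also need Mignotte's observation \cite{Mig84} that, for integers~$n_i$,
\begin{equation} \label{mignotte}
\beta_1^{n_1}\cdots\beta_d^{n_d}=1 \quad\mbox{implies}\quad n_1=\cdots=n_d.
\end{equation}
Indeed, after inverting and conjugating the relation, we may assume that $n_1=\max_in_i\ge0$.
Then $1=|\det M|^{n_1}\prod_{i\ge2}|\beta_i|^{n_i-n_1}$, and all factors are at least~$1$.
In particular, the numbers $\beta_i^p$ are distinct for every $p\ge1$.

\begin{theorem} \label{t1}
For every ordered Pisot automaton of degree $d\ge3$, we have $\chi>0$.
\end{theorem}

\begin{proof}
We keep the assumption $\chi=0$.
By~(\ref{theta}), the cocycle acts on the spaces $\CC^d/\CC\theta(\xi)$.
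By compactness, their projective spaces carry an invariant family of probability measures $(m_\xi)_{\xi\in\Omega}$, see \cite[Theorem~1.5.10]{Arn98}.
We use Furstenberg's alternative \cite{Fur63}: by ergodicity, either almost every $m_\xi$ or almost no $m_\xi$ gives positive mass to a proper subspace.

\smallskip
In the first case, consider the subspaces of least dimension which have positive mass, and among them those of largest mass.
There are finitely many.
Their preimages in $\CC^d$ contain $\theta(\xi)$ and have a constant dimension~$k$, with $2\le k\le d-1$.
Apply Lemma~\ref{section} with $V=\bigwedge^k\CC^d$.
The vector $W(\xi)$ is decomposable and satisfies $\theta(\xi)\wedge W(\xi)=0$ on a subset of $\R^d$ of positive measure, hence on all of~$\CC^d$.

Distinct monomials in $e(\xi/q)$ restrict to distinct exponential functions on the line $\CC\mathbf{e}_j$, so $W$ does not vanish identically there.
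Write $W(t\mathbf{e}_j)=t^{n_j}(W_j+\mathcal{O}(t))$ with $W_j\ne0$.
The vector $W_j$ is decomposable, and (\ref{functional}) gives $(\bigwedge^kM^p)W_j=\mu(0)\beta_j^{pn_j}W_j$.
The subspace represented by $W_j$ is thus spanned by the vectors $\mathbf{e}_i$, $i\in K_j$, for some set $K_j$ of $k$ indices, and
\begin{equation} \label{muzero}
\mu(0)=\Big(\beta_j^{-n_j}\prod_{i\in K_j}\beta_i\Big)^p \qquad(1\le j\le d).
\end{equation}
Since $\theta(t\mathbf{e}_j)=2\pi it\,\mathbf{e}_j+\mathcal{O}(t^2)$, we have $j\in K_j$.
If $W(0)\ne0$, then all $K_j$ are equal, contradicting $k<d$.
Hence $n_j\ge1$ for all~$j$.
The vector of exponents of $\beta_1,\ldots,\beta_d$ in the $j$-th expression (\ref{muzero}) is therefore minimal at position~$j$.
By~(\ref{mignotte}), these $d$ vectors differ by multiples of~$\mathbf{1}$.
So each of them is minimal at every position, i.e., constant.
But the $j$-th vector has an entry $\le0$ at~$j$ and, since $k\ge2$, an entry $p$ at another position.
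This is a contradiction.

\smallskip
In the second case, $\int\log(B(y)/|y|^2)\,dm_\xi(y)$ is a proper and strictly geodesically convex function of the positive definite Hermitian form $B$ of determinant~$1$ on $\CC^d/\CC\theta(\xi)$.
Its unique minimum point is invariant up to scalars.
This gives an invariant line field spanned by positive semidefinite Hermitian $d\times d$ matrices with kernel $\CC\theta(\xi)$, for the representation $\varrho(g)B=(\adj g)^*B\adj g$.
Let $W$ be given by Lemma~\ref{section}, and let $U$ be the set of $\xi\in\R^d/q\Z^d$ at which $W(\xi)$ has rank $d-1$ and is a multiple of such a matrix.
By (\ref{functional}) and the ergodicity of~$M^p$, the set $U$ has full measure.
By continuity, it contains all real $\xi$ for which $W(\xi)$ has rank $d-1$ and $\theta(\xi)\ne0$.
So it is the complement of a proper analytic subset.
Since $E^s$ and $E^u$ are dense in $\R^d/q\Z^d$, there exist arbitrarily small vectors $y\in E^s$ and $y'\in E^u$ in~$U$.

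For $n$ divisible by~$p$, put $\xi=y+M^{-n}y'$, and let $T_n:\CC^d/\CC\theta(\xi)\to\CC^d/\CC\theta(M^n\xi)$ be the map induced by $S_n(\xi)$.
As $n\to\infty$, we have $\xi\to y$ and $M^n\xi\to y'$.
By~(\ref{functional}), $T_n$ is a similarity between Hermitian forms which converge to positive definite ones.
Thus the ratios of its singular values are bounded.
The points $M^j\xi$, $0\le j\le n$, are close to~$0$, and the sum of their norms is bounded.
With~(\ref{theta}), this gives $|\det T_n|\asymp|\det S_n(\xi)|\asymp|\det M|^n\ge1$.
So the least singular value of $T_n$ is bounded from below.

On the other hand, all matrices $S(M^j\xi)$ are close to~$M$ if $y,y'$ are small.
Their inverses therefore preserve a cone around $E^s\otimes\CC$ and expand it uniformly, in a norm adapted to~$M$.
Hence $S_n(\xi)$ contracts the space $S_n(\xi)^{-1}(E^s\otimes\CC)$ exponentially.
This space has dimension $d-1\ge2$, so it contains a unit vector orthogonal to $\theta(\xi)$.
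The least singular value of $T_n$ thus tends to~$0$, which is again a contradiction.
\end{proof}

\section{Discrepancy function} \label{disc}

In this section, $(x_n)_{n\ge0}$ is an abstract van der Corput sequence of degree $d\ge3$, and $\Delta(N)$ refers to the sequence $(x_n,x_n')_{n\ge0}$.
Note that $\Delta(N)\ge1$.
We consider two kinds of second coordinate.
\begin{itemize}
\item
$(x_n')_{n\ge0}$ is an abstract van der Corput sequence of any degree, whose objects are marked by a prime.
A \emph{$T$-test set} is a cylinder $I'_v$ with $\beta'^{|v|}\le T$.
For large~$l$, we fix a cylinder $I'(l)=I'_v$ with $|v|=l$ and $\tau'(d',v)=1$, which exists by primitivity.
\item
$x_n'$ is the fractional part of $n\alpha$, with $\alpha\in\R$.
Then, every interval modulo~$1$ is a $T$-test set, and we put $\beta'=2$, $I'(l)=[0,2^{-l})$.
No constant will depend on~$\alpha$.
\end{itemize}
We define $I(l)$ for the first coordinate in the same way as in the first case.
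To begin with, we show that a bound for $\Delta$ survives when the two coordinates are shifted independently.

\begin{lemma} \label{shift}
There exists $C_0$ such that the following holds if $N\ge C_0T^3$ and $\Delta(N)\le T$.
For every cylinder $I_v$ with $\beta^{|v|}\le T$, every $T$-test set~$I'$, and all $m,m',n\ge0$ with $m+n\le T$, $m'+n\le T$, we have
\[
\big|\#\{0\le i<n:\, x_{m+i}\in I_v,\ x'_{m'+i}\in I'\}-n\lambda(I_v)\lambda(I')\big|\le4\Delta(N).
\]
\end{lemma}

\begin{proof}
For a Kronecker sequence, it suffices to translate $I'$ by $(m-m')\alpha$.
Otherwise, let $k$ be minimal with $\beta^k\ge T$ and $\ell_k(d)>T$, and define $k'$ similarly.
By Lemma~\ref{sync}, there is a box of area $\gg T^{-2}$ such that the indices of all points in this box lie in $(B_k(d)+m)\cap(B'_{k'}(d')+m')$.
For large~$C_0$, the bound $\Delta(N)\le T$ shows that one such index $n_0$ is at most $N-T$.
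For $0\le i<n$, the integers $n_0+i$ and $m+i$ have the same first $k$ digits in the first system, while $n_0+i$ and $m'+i$ have the same first $k'$ digits in the second one.
The difference to be estimated is thus $D(n_0+n,I_v\times I')-D(n_0,I_v\times I')$.
\end{proof}

The next lemma says that the two coordinates cannot have a common almost period when $\Delta$ is small.

\begin{lemma} \label{period}
There exists $C_1$ with the following property.
Let $N,T$ be as in Lemma~\ref{shift}, let $H\ge2$ be an integer, and suppose that
\[
j,l\ge C_1\log H, \qquad T\ge C_1(H^2\beta^j+\beta'^{\,l}), \qquad \Delta(N)\le H/C_1.
\]
Put $Y=\{0\le n<T:\,x_n'\in I'(l)\}$.
Then, $\langle h,\ell_j\rangle\notin Y-Y$ for all $h\in\Z^d$ with $0<|h|_\infty\le H$.
\end{lemma}

\begin{proof}
Put $n=\langle h,\ell_j\rangle$, and normalize $\mathbf{e}_1$ to be the component of $\mathbf{1}$ in~$E^u$.
Then $n=\beta^j\langle h,\mathbf{e}_1\rangle+\mathcal{O}(H)$.
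The coordinates of $\mathbf{e}_1$ form a basis of $\Q(\beta)$, and taking norms gives $|\langle h,\mathbf{e}_1\rangle|\gg H^{1-d}$.
Hence $n\ne0$ for large~$C_1$, and we may assume $0<n\ll H\beta^j$.

Suppose that $n\in Y-Y$, and consider first a van der Corput sequence $(x_n')_{n\ge0}$.
We have $n\in\Lambda_j(CH)$, and $n\in\Lambda_l'(C)$ by (\ref{cyl}) and Lemma~\ref{meyer}.
By the same lemma, there is $i\ll\log H$ such that
\[
mn\in\Lambda_{j-i}(1)\cap\Lambda'_{l-i}(1) \quad\mbox{for}\ 1\le m\le H.
\]
The last part of Lemma~\ref{meyer}, (\ref{cyl}) and the pigeonhole principle provide integers $a=\mathcal{O}(\beta^j)$ and $a'=\mathcal{O}(\beta'^{\,l})$ such that
\[
x_{mn+a}\in I(j-i) \quad\mbox{and}\quad x'_{mn+a'}\in I'(l-i)
\]
for $\gg H$ of these~$m$.
For a Kronecker sequence, we have $\|n\alpha\|_\TT<2^{-l}$, and the same holds with $a'=0$, where we take $2^i\ge2H$ and replace $I'(l-i)$ by an interval of length $2^{i-l}$ centred at~$0$.

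Apply Lemma~\ref{shift} to the range from the first to the last of these points.
The expected number of points is $\ll H^2\beta^j\cdot\beta^{i-j}\beta'^{\,i-l}$, which is less than $1$ for large~$C_1$.
Hence $H\ll\Delta(N)$, with a constant independent of~$C_1$.
For large~$C_1$, this contradicts the assumption.
\end{proof}

We can now prove the main result.

\begin{theorem} \label{t2}
Let $(x_n)_{n\ge0}$ be the abstract van der Corput sequence of an ordered Pisot automaton of degree at least three.
Let $(x_n')_{n\ge0}$ be the abstract van der Corput sequence of any ordered Pisot automaton, or the sequence of fractional parts of $n\alpha$ for any $\alpha\in\R$.
Then there exists $\kappa>0$, not depending on~$\alpha$, such that $(x_n,x_n')_{n\ge0}$ satisfies
\[
\Delta(N)\ge N^\kappa \quad\mbox{for all sufficiently large}\ N.
\]
Consequently, such a bound holds for every abstract Halton sequence of dimension $s\ge2$ which has a base of degree at least three.
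\end{theorem}

\begin{proof}
By Theorem~\ref{t1}, we have $\chi>0$.
Let $p$ be the multiplicity of this exponent, so that $p\chi$ is the largest exponent of $\bigwedge^pS$ and is simple.
Let $t$ be an integer tending to infinity.
The maps $\bigwedge^pS_t$ and $\bigwedge^pS_{2t}$ have Lipschitz constants $e^{\mathcal{O}(t)}$ on~$\TT^d$.
Choose $C_2\ge2$ such that these are at most $\sqrt H$ for $H=\lceil e^{C_2t}\rceil$, and put $l=\lceil C_1\log H\rceil$.
Since $l=\mathcal{O}(t)$, we can fix an integer $R\ge2$, independent of~$t$, with
\begin{equation} \label{choiceR}
e^{R\chi t}\ge\beta'^{\,l/2}e^{2t}.
\end{equation}
Next, put $T=\lceil e^{C_3t}\rceil$, with $C_3$ so large that $T\ge C_1(H^2\beta^{l+Rt}+\beta'^{\,l})$, that $T\lambda(I'(l))\ge8e^t$, and that $[0,T)$ contains blocks of level $l+Rt$ of all types.
Finally, let $N=\lceil C_0T^3\rceil$.
We show that $\Delta(N)>e^t$ for large~$t$.
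Since $\Delta$ is non-decreasing, this proves the theorem with any $\kappa<1/(3C_3)$.

Suppose that $\Delta(N)\le e^t$, and let $Y$ be as in Lemma~\ref{period}.
Lemma~\ref{shift} gives $\#Y\gg T\beta'^{\,-l}$.
Consider the probability measure
\[
d\nu(\omega)=\frac1{\#Y}\Big|\sum_{n\in Y}e(n\omega)\Big|^2d\omega
\]
on~$\TT$.
Its Fourier coefficients vanish outside $Y-Y$.
By Lemma~\ref{period}, for $l\le j\le l+Rt$, the distribution of $\omega\ell_j\in\TT^d$ under $\nu$ has vanishing Fourier coefficients at all $h$ with $0<|h|_\infty\le H$.
Its convolution with the Fej\'er kernel of order $H$ is therefore Haar measure.
In other words, $\omega\ell_j$ can be coupled with a uniformly distributed point of $\TT^d$ in such a way that their distance is at most $H^{-1/2}$ with probability $1-o(1)$.

\smallskip
We first bound $S_{Rt}(\omega\ell_l)$ from below, by a simple form of the avalanche principle of Goldstein and Schlag \cite{GS01}.
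Put $g_i=\bigwedge^pS_t(\omega\ell_{l+it})$ for $0\le i<R$, so that $g_{i+1}g_i=\bigwedge^pS_{2t}(\omega\ell_{l+it})$.
Replacing $\omega\ell_{l+it}$ by a point at distance at most $H^{-1/2}$ changes these two matrices by at most~$1$.
By the multiplicative ergodic theorem, and since $R$ is fixed, we have with $\nu$-probability $1-o(1)$, for all $i$ simultaneously,
\[
\|g_i\|=e^{(p\chi+o(1))t}, \qquad \|g_{i+1}g_i\|=e^{(2p\chi+o(1))t}, \qquad g_i/\|g_i\|=P_i+\mathcal{O}(e^{-\gamma t}).
\]
Here $\gamma>0$ is fixed, and $P_i$ has rank one and norm one.
It follows that $\|P_{i+1}P_i\|=e^{-o(t)}$.
For such matrices, $\|P_{R-1}\cdots P_0\|=\prod_i\|P_{i+1}P_i\|$.
This product is $e^{-o(t)}$ and dominates the errors $\mathcal{O}(e^{-\gamma t})$.
Thus $\|g_{R-1}\cdots g_0\|=e^{(Rp\chi+o(1))t}$, and
\begin{equation} \label{lower}
\|S_{Rt}(\omega\ell_l)\|\ge e^{(R\chi-o(1))t} \quad\mbox{with $\nu$-probability}\ 1-o(1).
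\end{equation}

\smallskip
The upper bound comes from Parseval's identity, as in Roth's theorem on arithmetic progressions \cite{Rot64}.
For $1\le q,r\le d$, choose a word $v_q$ of length $l$ with $\tau(d,v_q)=q$, and a block $Z_r\subseteq[0,T)$ of level $l+Rt$ and type~$r$, with first element~$z_r$.
Put
\[
F_{q,r}(\omega)=\sum_{n\in Z_r}\big(1_{I_{v_q}}(x_n)-\lambda(I_{v_q})\big)e(n\omega).
\]
Each Fourier coefficient of $F_{q,r}(\omega)\sum_{n\in Y}e(-n\omega)$ is a sum of $(1_{I_{v_q}}(x_n)-\lambda(I_{v_q}))1_{I'(l)}(x'_{n+m})$ over an interval of integers $n$ with $n,n+m\in[0,T)$.
By Lemma~\ref{shift}, applied to $I_{v_q}$ and to $[0,1)$, it is at most $8e^t$ in absolute value.
At most $2T$ coefficients are nonzero, hence
\[
\int|F_{q,r}|^2\,d\nu\ll Te^{2t}/\#Y\ll\beta'^{\,l}e^{2t}.
\]
Moreover, $\|\omega\ell_l(d)\|_\TT\ge1/10$ holds with $\nu$-probability $4/5+o(1)$.
By Markov's inequality, we have thus, with $\nu$-probability at least~$1/2$,
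\[
\|\omega\|_\TT\gg\beta^{-l} \qquad\mbox{and}\qquad |F_{q,r}(\omega)|\ll\beta'^{\,l/2}e^t\ \mbox{for all}\ q,r.
\]
For these~$\omega$, we have $\lambda(I_{v_q})\sum_{n\in Z_r}e(n\omega)=\mathcal{O}(1)$.
The entry $(r,r')$ of $S_{Rt}(\omega\ell_l)$ is the sum of $e((n-z_r)\omega)$ over $n\in B_l(r')\cap Z_r$.
Therefore, (\ref{cyl}) gives
\[
e(-z_r\omega)F_{q,r}(\omega)=\sum_{r'>d-q}e(o_{v_q,r'}\omega)\,S_{Rt}(\omega\ell_l)_{r,r'}+\mathcal{O}(1).
\]
Taking successively $q=1,\ldots,d$, we can solve for the entries, and find $\|S_{Rt}(\omega\ell_l)\|\ll\beta'^{\,l/2}e^t$ with $\nu$-probability at least~$1/2$.
For large~$t$, this contradicts (\ref{choiceR}) and~(\ref{lower}).

The last assertion follows by projecting to two coordinates.
\end{proof}

\begin{example}
Every Halton sequence of dimension $s\ge2$ whose bases are distinct $m$-bonacci numbers, as in Example~\ref{exa1}, satisfies $\Delta(N)\ge N^\kappa$ for large~$N$.
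The power of $N$ in the upper bound of \cite{Thu17} therefore cannot be replaced by~$N^\varepsilon$.
Likewise, the bound of \cite{Drm15} becomes false if the golden ratio is replaced by the Tribonacci number, for every non-empty choice of integer bases.
\end{example}

Together with Proposition~\ref{p1}, Theorem~\ref{t2} gives the following classification.

\begin{theorem} \label{t3}
Consider a $\beta$-adic Halton sequence of dimension $s\ge2$, each of whose bases is an integer or a Pisot unit with irreducible $\beta$-polynomial.
Then, $\Delta(N)=\mathcal{O}(N^\varepsilon)$ for every $\varepsilon>0$ if and only if all bases have degree at most two, the integer bases are pairwise coprime, and the quadratic bases generate pairwise distinct fields.
In all other cases, $\Delta(N)\ge N^\kappa$ for some $\kappa>0$ and all large~$N$.
\end{theorem}

\begin{proof}
If some base has degree at least three, apply Theorem~\ref{t2}.
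Otherwise, apply Proposition~\ref{p1}.
When its condition fails, the empty box found in its proof gives $\Delta(N)\gg N$.
\end{proof}

Some questions remain open.
Our proof gives no explicit value of~$\kappa$.
We do not know whether $N^\varepsilon$ can be replaced by a power of $\log N$ in Proposition~\ref{p1} when $s\ge2$ and a quadratic base is present.
Finally, if $\beta$ is a quadratic Pisot number of norm $\pm b$ with $b\ge2$, then $\det S$ is, up to sign, a monomial times $1+z+\cdots+z^{b-1}$, where $z$ is a coordinate of $e(\xi)$.
By~(\ref{theta}), we then have $\chi=0$, so such a base is covered by our results only when another base has degree at least three.

\end{document}
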